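\documentclass[11pt]{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\dist}{dist}

\title[Planar orthotropic equations]{The optimal gradient modulus for
orthotropic equations in the plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We find the optimal interior modulus of continuity of the gradient for
Lipschitz minimizers of $\int F(u_x)+G(u_y)$, where $F$ and $G$ are
arbitrary strictly convex $C^1$ functions. It is attained by a circle of
explicit entire solutions. For $F=|t|^p/p$ and $G=|t|^q/q$ this gives the
best H\"older exponent of each partial derivative, for all $p,q>1$. For the
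widely degenerate integrands of congested traffic we prove that the flux is
H\"older continuous, with the best exponent in the absence of sources.
\end{abstract}

\maketitle

\section{Introduction}

This paper is about locally Lipschitz local minimizers of
\begin{equation}\label{J}
J(u)=\int \bigl(F(u_x)+G(u_y)\bigr)\,dx\,dy,
\end{equation}
where $F,G:\R\to\R$ are convex. If $F$ and $G$ are differentiable, with
$f=F'$ and $g=G'$, these are the weak solutions of the \textit{orthotropic}
equation
\begin{equation}\label{main}
\bigl(f(u_x)\bigr)_x+\bigl(g(u_y)\bigr)_y=0 .
\end{equation}
We call $V=(f(u_x),g(u_y))$ the \textit{flux}. The basic example is
\begin{equation}\label{power}
f(t)=|t|^{p-2}t,\qquad g(t)=|t|^{q-2}t,\qquad 1<p,q<\infty .
\end{equation}
Unlike the $p$-Laplace equation, it loses ellipticity along whole lines in
the gradient plane.

For $p=q$, Bousquet and Brasco \cite{BB} proved that solutions are $C^1$,
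and conjectured that $C^{1,1/(p-1)}$ is the right class when $p>2$.
Logarithmic moduli were given in \cite{LR} and \cite{Ri}. Very recently the
sharp exponent was determined in \cite{Sharp} for all $p=q>1$; see also
\cite{Holder}. For different exponents $p,q\ge2$, a $C^{1,\alpha}$ estimate
with some $\alpha>0$ follows from \cite{GLWZ}; see also \cite{Diff}. The
$C^1$ regularity for a class of general strictly convex $F$, $G$ is proved
in \cite{Gen}. As far as we know, the optimal regularity has remained open
outside the case of equal powers.

Our aim is to find it without any assumption on growth or ellipticity. Given
two gradients $\xi=(a,b)$ and $\xi'=(a',b')$, write
$$
\Delta a=a-a',\quad \Delta b=b-b',\quad
\Delta f=f(a)-f(a'),\quad \Delta g=g(b)-g(b'),
$$
and put
\begin{equation}\label{DS}
D=\Delta a\,\Delta f+\Delta b\,\Delta g,\qquad
S=\max\{|\Delta a|,|\Delta b|,|\Delta f|,|\Delta g|\}.
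\end{equation}
Let $\varrho(\xi,\xi')=D/S$ for $\xi\ne\xi'$, and $\varrho(\xi,\xi)=0$. The
main result (Theorem~\ref{thm:opt}) says that, for all continuous strictly
increasing $f$ and $g$, the interior estimate
\begin{equation}\label{key}
\varrho\bigl(\nabla u(z),\nabla u(z')\bigr)\le C|z-z'|
\end{equation}
holds. Moreover, up to a constant factor on bounded sets, $\varrho$ is the
\textit{largest} function with this property. The extremal solutions are
given parametrically, with $(a,b)=\nabla u$, by
\begin{equation}\label{param}
x=cf(a)+db,\qquad y=da-cg(b),\qquad c^2+d^2=1 .
\end{equation}

In particular, solutions are $C^{1,1}$ as soon as $f$ and $g$ are
bi-Lipschitz. In the case \eqref{power} we show in Section~\ref{sec:power}
that the best exponent in the H\"older estimate for $u_x$ is
\begin{equation}\label{alpha}
\alpha(p,q)=\min\Bigl\{\frac1{p-1},\ \frac{\min\{q,q'\}}{\max\{p,2\}}\Bigr\},
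\qquad q'=\frac q{q-1},
\end{equation}
and that the best one for $u_y$ is $\alpha(q,p)$. The diagonal $p=q$ is the
case already settled in \cite{Sharp}.

A part of \eqref{key} survives for arbitrary convex integrands
(Theorem~\ref{thm:gen}). Whatever $G$ is, $u_x$ is continuous if $F$ is
strictly convex, and $f(u_x)$ is continuous if $F$ is differentiable, in both
cases with an explicit modulus.

The last statement has an interpretation in traffic theory. In the model of
Brasco and Carlier \cite{BC}, the equilibrium flow on a dense rectangular
network of congested streets is the flux $V$ for
\begin{equation}\label{wide}
f(t)=(|t|-\delta_1)_+^{p-1}\sgn t,\qquad g(t)=(|t|-\delta_2)_+^{q-1}\sgn t,
\end{equation}
with a source term added to \eqref{main}. Here $\delta_1,\delta_2>0$ are the
costs of travelling along empty streets. Lipschitz bounds for $u$ were
obtained in \cite{BBJ} and \cite{BLPV}, but we know of no H\"older estimate
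for the flow. We prove one in Section~\ref{sec:wide} for sources in $L^\nu$,
$\nu>2$. Without sources, the best exponent for $f(u_x)$ turns out to be
$\min\{1/2,1/p'\}$.

\section{The auxiliary system}\label{sec:aux}

We write $z=(x,y)$ and $z-z'=(\Delta x,\Delta y)$, and $B_R$ is the disc of
radius $R$ centred at the origin. When a solution $u$ is given, the
quantities \eqref{DS} refer to $\xi=\nabla u(z)$ and $\xi'=\nabla u(z')$.

For $(c,d)\in\R^2$ define
\begin{equation}\label{Psi}
\Psi(a,b)=\bigl(cf(a)+db,\ da-cg(b)\bigr).
\end{equation}
Then
\begin{equation}\label{matrix}
\Psi(\xi)-\Psi(\xi')=A\binom cd,\qquad
A=\begin{pmatrix}\Delta f&\Delta b\\-\Delta g&\Delta a\end{pmatrix},
\qquad \det A=D .
\end{equation}

Throughout this section $f$ and $g$ are smooth with $f',g'>0$, and $u$ is a
smooth solution of \eqref{main}. No constant in our estimates will depend on
$f'$ or $g'$.

\begin{lem}\label{lem:system}
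For any $c$ and $d$, the map $\Phi(z)=z-\Psi(\nabla u(z))$ satisfies
\begin{equation}\label{system}
\Phi^2_y=\Phi^1_x,\qquad \Phi^2_x=-\sigma\Phi^1_y,\qquad
\sigma=g'(u_y)/f'(u_x).
\end{equation}
\end{lem}

\begin{proof}
We have $\Phi^1=x-cf(u_x)-du_y$ and $\Phi^2=y+cg(u_y)-du_x$. Hence
\begin{align*}
\Phi^1_x&=1-cf'u_{xx}-du_{xy}, & \Phi^1_y&=-cf'u_{xy}-du_{yy},\\
\Phi^2_y&=1+cg'u_{yy}-du_{xy}, & \Phi^2_x&=cg'u_{xy}-du_{xx}.
\end{align*}
Both identities now follow from $f'u_{xx}+g'u_{yy}=0$.
\end{proof}

By \eqref{system},
$$
\det\nabla\Phi=(\Phi^1_x)^2+\sigma(\Phi^1_y)^2,\qquad
|\nabla\Phi|^2=2(\Phi^1_x)^2+(1+\sigma^2)(\Phi^1_y)^2 .
$$
Thus $\Phi$ is locally quasiregular. By the Sto\"\i low factorization
\cite[Section~5.5]{AIM}, a nonconstant quasiregular map is a
sense-preserving homeomorphism followed by a holomorphic function.
Consequently, if such a map omits a value on the boundary of a disc, then the
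number of preimages of this value in the disc does not exceed the topological
degree. This is the only property of quasiregular maps that we need.

\begin{lem}\label{lem:two}
Let $u$ be a smooth solution near a closed disc $B$, and let $|\nabla u|\le M$
and $|V|\le N$ in $B$. If $z,z'$ are interior points of $B$ and
$\rho=\dist(z,\partial B)$, then
\begin{equation}\label{two}
D\le\frac2\rho\Bigl(N\,|\Delta x\,\Delta a-\Delta y\,\Delta b|
+M\,|\Delta y\,\Delta f+\Delta x\,\Delta g|\Bigr).
\end{equation}
In particular, $D\le 8MN|z-z'|/\rho$.
\end{lem}

\begin{proof}
We may assume that $D>0$, so that $z\ne z'$. By \eqref{matrix} and Cramer's
rule, the choice
$$
c=\frac{\Delta x\,\Delta a-\Delta y\,\Delta b}{D},\qquad
d=\frac{\Delta y\,\Delta f+\Delta x\,\Delta g}{D}
$$
gives $\Phi(z)=\Phi(z')$. Suppose that \eqref{two} fails, that is,
$N|c|+M|d|<\rho/2$. Then $|\Phi(\zeta)-\zeta|<\rho/2$ in $B$, whence
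$$
|\Phi(\zeta)-\Phi(z)-(\zeta-z)|<\rho\le|\zeta-z|,\qquad \zeta\in\partial B .
$$
It follows that $\Phi$ omits the value $\Phi(z)$ on $\partial B$ and has
degree one with respect to it. In particular $\Phi$ is nonconstant, and so it
takes this value only once in $B$. This contradicts $\Phi(z)=\Phi(z')$.

The last assertion follows from $|\xi-\xi'|\le2M$ and $|V(z)-V(z')|\le2N$.
\end{proof}

The same inequality provides the gradient bound needed for approximation.

\begin{lem}\label{lem:lip}
Suppose that $|f(t)-t|\le3$ and $|g(t)-t|\le3$ for all $t$. If $u$ is a smooth
solution in $B_1$ and $|u|\le1$, then $|\nabla u|$ and $|V|$ are bounded in
$\overline B_{3/4}$ by an absolute constant.
\end{lem}

\begin{proof}
Let $L$ be the maximum of $(7/8-|z|)|\nabla u(z)|$ over $\overline B_{7/8}$.
Since $|V-\nabla u|\le3\sqrt2$, it suffices to bound $L$, and we may assume
that $L>100$. Let $z$ be a maximum point, and put $m=|\nabla u(z)|>100$ and
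$\rho=(7/8-|z|)/2$. In the closed disc of radius $\rho$ about $z$ we have
$|\nabla u|\le2m$ and $|V|\le3m$. If $|z'-z|\le\rho/400$, then
Lemma~\ref{lem:two} yields
$$
|\xi-\xi'|\bigl(|\xi-\xi'|-9\bigr)\le D\le\frac{48m^2}{400}<\frac{m^2}8 ,
$$
and therefore $|\xi-\xi'|<m/2$. Hence $u$ increases by at least $m\rho/800$
along the segment of length $\rho/400$ issuing from $z$ in the direction
$\nabla u(z)$. As $|u|\le1$, we get $L=2m\rho\le3200$.
\end{proof}

\section{Model solutions}\label{sec:model}

We now consider the solutions for which $\Phi$ vanishes identically. In this
section $f$ and $g$ are continuous nondecreasing functions mapping $\R$ onto
$\R$.

\begin{defn}
A pair $(c,d)$ with $c^2+d^2=1$ is called \textit{regular} if $d\ne0$, or if
$f$ and $g$ are both strictly increasing.
\end{defn}

\begin{prop}\label{prop:model}
For a regular pair, $\Psi$ is a homeomorphism of $\R^2$, and $\Psi^{-1}$ is
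the gradient of an entire $C^1$ weak solution $U_{c,d}$ of \eqref{main}. On
every disc, $\nabla U_{c,d}$ is bounded independently of $(c,d)$.
\end{prop}

\begin{proof}
If $\Psi(\xi)=\Psi(\xi')$, then $D=0$ by \eqref{matrix}. Both terms of $D$
are nonnegative, so $\Delta f=\Delta g=0$. For a regular pair this implies
$\xi=\xi'$.

Next let $(X,Y)=\Psi(a,b)$ and $|(X,Y)|\le\rho$. Put
$$
E=af(a)+bg(b),\qquad \Sigma=|a|+|b|+|f(a)|+|g(b)|.
$$
Then $Xa-Yb=cE$ and $Yf(a)+Xg(b)=dE$, whence $E\le\rho\Sigma$. On the other
hand, $tf(t)\ge2\rho(|t|+|f(t)|)$ as soon as $|t|\ge4\rho$ and
$f(t)\sgn t\ge4\rho$, and similarly for $g$. Thus $E\ge2\rho\Sigma-C$ with
$C=C(f,g,\rho)$, and
\begin{equation}\label{proper}
\Sigma\le C/\rho .
\end{equation}
So $\Psi$ is injective and proper. Its image is closed, and it is open by
invariance of domain. Hence $\Psi$ is a homeomorphism of $\R^2$, and
\eqref{proper} is the required bound for $\Psi^{-1}$.

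If $f,g$ are smooth and $f',g'>0$, then the matrix
$$
\nabla\Psi=\begin{pmatrix}cf'&d\\ d&-cg'\end{pmatrix}
$$
is symmetric with determinant $j=-c^2f'g'-d^2<0$. Therefore
$\Psi^{-1}=\nabla U$, where $U_{xx}=-cg'/j$ and $U_{yy}=cf'/j$, and $U$
solves \eqref{main}.

In general, replace $f$ by $f_k(t)=(f*\eta_k)(t)+t/k$, where $\eta_k$ is an
even mollifier supported in $[-1/k,1/k]$, and do the same with $g$. The bound
\eqref{proper} is uniform in $k$, and $\Psi_k\to\Psi$ locally uniformly.
Since $\Psi$ is injective, $\Psi_k^{-1}\to\Psi^{-1}$ locally uniformly. The
limit is again the gradient of a weak solution.
\end{proof}

For instance, $U_{0,1}=xy$, and in the case \eqref{power} we get the familiar
solution $U_{1,0}=|x|^{p'}/p'-|y|^{q'}/q'$, up to additive constants.

\begin{cor}\label{cor:model}
For every bounded set $K\subset\R^2$ there is $M$ with the following
property. Given $\xi,\xi'\in K$ and a regular pair, there exist a $C^1$
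solution $u$ in $B_1$ with $|\nabla u|\le M$, and points $z,z'\in B_{1/2}$,
such that
$$
\nabla u(z)=\xi,\qquad \nabla u(z')=\xi',\qquad
|z-z'|\le|\Psi(\xi)-\Psi(\xi')| .
$$
If $f$ and $g$ are strictly increasing, the pair can be chosen so that
$|z-z'|\le\varrho(\xi,\xi')$.
\end{cor}

\begin{proof}
Choose $R\ge1$ so that $\Psi(K)\subset B_{R/2}$ for all unit $(c,d)$. Take
$u(\zeta)=U_{c,d}(R\zeta)/R$, $z=\Psi(\xi)/R$ and $z'=\Psi(\xi')/R$. For the
last assertion, note that when $\xi\ne\xi'$ the smaller singular value of
the matrix $A$ in \eqref{matrix} equals $D/\|A\|\le D/S$.
\end{proof}

\section{General integrands}\label{sec:gen}

For a convex function $H$ we denote by $H^*$ its Legendre transform, and put
$$
H[s,t]=H(s)+H(t)-2H\Bigl(\frac{s+t}2\Bigr).
$$
This quantity is nonnegative, and it vanishes exactly when $H$ is affine
between $s$ and $t$. If $H$ is differentiable, the tangent line inequalities
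at $s$ and $t$ give
\begin{equation}\label{mid}
2H[s,t]\le(s-t)\bigl(H'(s)-H'(t)\bigr).
\end{equation}
We call $H$ \textit{normalized} if $|s-t|\le3$ whenever $s\in\partial H(t)$.
In this section $C$ denotes absolute constants, and continuity refers to a
suitable representative.

\begin{prop}\label{prop:exist}
Let $F,G$ be normalized, and let $u_0(0)=0$ and $|\nabla u_0|\le1$ in $B_1$.
Then $J$ has a minimizer $v$ in $u_0+W^{1,2}_0(B_1)$ such that $|v|\le1$ in
$B_1$, $|\nabla v|\le C$ in $B_{1/2}$, and the following holds for
$z,z'\in B_{1/2}$, with $\xi=\nabla v(z)$ and $\xi'=\nabla v(z')$.
\begin{enumerate}
\item[(i)] If $F$ is strictly convex, then $v_x$ is continuous and
$F[a,a']\le C|z-z'|$.
\item[(ii)] If $F\in C^1$, then $f(v_x)$ is continuous and
$F^*[f(a),f(a')]\le C|z-z'|$.
\item[(iii)] If $F$ and $G$ are both strictly convex and $C^1$, then
$$
D\le C\bigl(|\Delta x\,\Delta a-\Delta y\,\Delta b|
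+|\Delta y\,\Delta f+\Delta x\,\Delta g|\bigr).
$$
\end{enumerate}
The analogues of {\rm(i)} and {\rm(ii)} hold for $G$ and $v_y$.
\end{prop}

\begin{proof}
Put $F_k(t)=(1-1/k)(F*\eta_k)(t)+t^2/(2k)$ and $f_k=F_k'$. Define $G_k$,
$g_k$ in the same way, and let $J_k$ be the corresponding functional on
$B_1$. Then $|f_k(t)-t|\le3$, the derivative $f_k'$ is bounded and at least
$1/k$, and
\begin{equation}\label{approx}
|F_k(t)-F(t)|+|G_k(t)-G(t)|\le\varepsilon_k(1+t^2),\qquad\varepsilon_k\to0 .
\end{equation}

The minimizer $v_k$ of $J_k$ in $u_0+W^{1,2}_0(B_1)$ solves a smooth
uniformly elliptic equation. It is therefore smooth in $B_1$, and
$|v_k|\le1$ by comparison with constants. The $v_k$ are bounded in $W^{1,2}$,
so a subsequence converges weakly to some $v$. By lower semicontinuity and
\eqref{approx}, for any competitor $w$ we have
$$
J(v)\le\liminf J(v_k)=\liminf J_k(v_k)\le\lim J_k(w)=J(w).
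$$
Thus $v$ is a minimizer. By Lemma~\ref{lem:lip}, the gradients and fluxes of
$v_k$ are bounded by $C$ in $\overline B_{3/4}$. We apply Lemma~\ref{lem:two}
in this disc to points $z,z'\in\overline B_{1/2}$. Writing $a_k=(v_k)_x$ and
$\varphi_k=f_k(a_k)$, and using \eqref{mid} for $F_k$ and $F_k^*$, we obtain
\begin{equation}\label{k-est}
F_k[a_k(z),a_k(z')]+F_k^*[\varphi_k(z),\varphi_k(z')]\le C|z-z'| .
\end{equation}

Let $F$ be strictly convex. Since $F_k\to F$ locally uniformly, \eqref{k-est}
shows that the continuous functions $a_k$ are equicontinuous on
$\overline B_{1/2}$. Hence they converge uniformly to their weak limit $v_x$,
and (i) follows.

Let $F\in C^1$. Then $F^*$ is finite and strictly convex. The suprema
defining $F_k^*(s)$ and $F^*(s)$ are attained in $[s-3,s+3]$, so
$F_k^*\to F^*$ locally uniformly. As before, a subsequence of $\varphi_k$
converges uniformly on $\overline B_{1/2}$ to a function $\varphi$ with
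$F^*[\varphi(z),\varphi(z')]\le C|z-z'|$. Integrating the identity
$F_k(a_k)+F_k^*(\varphi_k)=a_k\varphi_k$ and using lower semicontinuity, we
find
$$
\int_{B_{1/2}}\bigl(F(v_x)+F^*(\varphi)-v_x\varphi\bigr)\le0 .
$$
The integrand is nonnegative, so it vanishes almost everywhere. This means
that $\varphi=f(v_x)$, which proves (ii).

The same arguments apply to $G$. Under the hypothesis of (iii), the gradients
and fluxes of $v_k$ therefore converge uniformly on $\overline B_{1/2}$, and
we pass to the limit in \eqref{two}.
\end{proof}

\begin{thm}\label{thm:gen}
Let $F,G:\R\to\R$ be convex, and let $u$ be a local minimizer of \eqref{J} in
$B_R$ with $|\nabla u|\le M$. Let $F$ and $G$ be $N$-Lipschitz on $[-2M,2M]$,
where $M,N>0$. Then the following holds for $z,z'\in B_{R/2}$.
\begin{enumerate}
\item[(i)] If $F$ is strictly convex, then $u_x$ is continuous and
$$
F[a,a']\le CMN|z-z'|/R .
$$
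\item[(ii)] If $F\in C^1$, then $f(u_x)$ is continuous and
$$
F^*[f(a),f(a')]\le CMN|z-z'|/R .
$$
\item[(iii)] If $F$ and $G$ are both strictly convex and $C^1$, then
$$
D\le\frac CR\Bigl(N\,|\Delta x\,\Delta a-\Delta y\,\Delta b|
+M\,|\Delta y\,\Delta f+\Delta x\,\Delta g|\Bigr).
$$
\end{enumerate}
The analogues of {\rm(i)} and {\rm(ii)} hold for $G$ and $u_y$.
\end{thm}

\begin{proof}
Replace $u$ by $(u(Rz)-u(0))/(MR)$, and $F(t)$, $G(t)$ by $F(Mt)/(MN)$,
$G(Mt)/(MN)$. All three inequalities are invariant under this change, so we
may assume that $R=M=N=1$ and $u(0)=0$.

For $t>2$ redefine $F(t)$ as $F(2)+F'_-(2)(t-2)+(t-2)^2/2$. Proceed
symmetrically for $t<-2$, and likewise for $G$. The new integrands are convex
and normalized, and they keep strict convexity and differentiability if the
old ones had them. The quantities in (i)--(iii) do not change, because they
involve $F$ only on $[-1,1]$ and $F^*$ only on $f([-1,1])$.

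If $\phi\in C_0^\infty(B_1)$, the new function $t\mapsto J(u+t\phi)$ is convex
and agrees with the old one for small $t$. Hence its minimum is at $t=0$. By
density, $u$ minimizes the new functional in $u+W^{1,2}_0(B_1)$.

Let $v$ be given by Proposition~\ref{prop:exist} with $u_0=u$. Comparing $u$
and $v$ with $(u+v)/2$, we see that $F[u_x,v_x]=G[u_y,v_y]=0$ almost
everywhere. So $F$ is affine between $u_x$ and $v_x$. This gives $u_x=v_x$ if
$F$ is strictly convex, and $f(u_x)=f(v_x)$ if $F\in C^1$. The same is true
for $G$, and the theorem follows.
\end{proof}

For example, if $F(t)-\varepsilon t^2$ is convex for some $\varepsilon>0$,
then $u_x\in C^{0,1/2}_{\rm loc}$ for every convex $G$. We now come to the
main result.

\begin{thm}\label{thm:opt}
Let $f$ and $g$ be continuous and strictly increasing. With $u,R,M,N$ as in
Theorem~\ref{thm:gen}, the function $u$ is $C^1$ and
\begin{equation}\label{opt}
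\varrho\bigl(\nabla u(z),\nabla u(z')\bigr)\le\frac{C(M+N)}R\,|z-z'|,
\qquad z,z'\in B_{R/2}.
\end{equation}
Conversely, let $\omega\ge0$ be a function on $\R^2\times\R^2$. Suppose that
for every $M$ there is $C_M$ such that
$$
\omega\bigl(\nabla u(z),\nabla u(z')\bigr)\le C_M|z-z'|,\qquad z,z'\in B_{1/2},
$$
for all solutions in $B_1$ with $|\nabla u|\le M$. Then on every bounded set
$\omega$ is at most a constant multiple of $\varrho$.
\end{thm}

\begin{proof}
Both absolute values in Theorem~\ref{thm:gen}(iii) are at most $2S|z-z'|$,
and \eqref{opt} follows. If $f$ and $g$ are onto, the converse is contained in
Corollary~\ref{cor:model}.

In general, fix a compact square $K$. Modify $f$ and $g$ outside a large
interval so that they become onto, leaving them unchanged for all gradients
within distance $1$ of $K$. The map
$(c,d,w)\mapsto\nabla U_{c,d}(w)$ is continuous, by \eqref{proper} and the
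injectivity of $\Psi$. Hence there is $r>0$ such that
$|\nabla U_{c,d}-\xi|\le1$ in the disc of radius $r$ about $\Psi(\xi)$, for
all $\xi\in K$ and all unit $(c,d)$. In that disc $U_{c,d}$ solves the
original equation. If $\xi,\xi'\in K$ and $\varrho(\xi,\xi')<r/2$, choose
$(c,d)$ with $|\Psi(\xi)-\Psi(\xi')|\le\varrho(\xi,\xi')$ and rescale the
disc to $B_1$. This gives
$\omega(\xi,\xi')\le C_M\varrho(\xi,\xi')/r$, with $M$ depending only on $K$.
For the remaining pairs it suffices to know that $\omega$ is bounded on
$K\times K$. This follows by testing with the solution $u=Txy$ for a large
constant $T$.
\end{proof}

\section{Power integrands}\label{sec:power}

\begin{defn}
Let $\phi$ be a function of the gradient. An exponent $\alpha>0$ is
\textit{admissible} for $\phi(\nabla u)$ if for every $M$ there is $C_M$ such
that
$$
|\phi(\nabla u(z))-\phi(\nabla u(z'))|\le C_M|z-z'|^\alpha,\qquad
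z,z'\in B_{1/2},
$$
for all solutions of \eqref{main} in $B_1$ with $|\nabla u|\le M$.
\end{defn}

\begin{thm}\label{thm:power}
Let $f,g$ be given by \eqref{power}. The largest admissible exponent for $u_x$
is the number $\alpha(p,q)$ in \eqref{alpha}. For $u_y$ it is $\alpha(q,p)$.
\end{thm}

\begin{proof}
By symmetry it suffices to treat $u_x$. Put $P=\max\{p,2\}$ and
$Q=\max\{q,q'\}$, so that $Q'=\min\{q,q'\}\le2$. Since $Q'/P\le1$, we have
$$
\alpha(p,q)=\min\Bigl\{\frac1{P-1},\ \frac{Q'}P\Bigr\}.
$$
In this proof constants depend on $p$, $q$ and $M$. On bounded intervals the
function $|t|^\gamma\sgn t$ is H\"older continuous with exponent
$\min\{\gamma,1\}$. Applying this to $f^{-1}$, $g$ and $g^{-1}$, we get
\begin{equation}\label{elem}
|\Delta a|^{P-1}\le C|\Delta f|,\qquad |\Delta a|^P\le CD,\qquad
|\Delta b|^Q+|\Delta g|^Q\le CD .
\end{equation}

Let $r=|z-z'|\le1$ and $\Delta a\ne0$. By Theorem~\ref{thm:opt},
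$D\le CSr$. There are three cases.
\begin{itemize}
\item If $S=|\Delta f|$, then $|\Delta a|\le Cr$.
\item If $S=|\Delta a|$, then $|\Delta f|\le Cr$, and so
$|\Delta a|\le Cr^{1/(P-1)}$.
\item If $S=|\Delta b|$ or $S=|\Delta g|$, then $S\le CD^{1/Q}$. Hence
$D\le Cr^{Q'}$ and $|\Delta a|\le Cr^{Q'/P}$.
\end{itemize}
Thus $\alpha(p,q)$ is admissible.

To see that no larger exponent is, let $0<t<1$, and let $a_0=0$ if $p\ge2$ and
$a_0=1$ if $p<2$. Take $\xi'=(a_0,0)$ and $\xi=(a_0+t,b)$. Then $\Delta a=t$
and $\Delta f\le Ct^{P-1}$. For $b=0$ we find
$$
\varrho(\xi,\xi')\le\Delta f\le Ct^{P-1}.
$$
For $b=t^{P/q}$ we have $\Delta g=t^{P/q'}$, so that $D\le Ct^P$ and
$S\ge t^{P/Q}$. Hence
$$
\varrho(\xi,\xi')\le Ct^{P/Q'} .
$$
By Corollary~\ref{cor:model}, an admissible exponent $\alpha$ satisfies both
$t\le Ct^{\alpha(P-1)}$ and $t\le Ct^{\alpha P/Q'}$. Letting $t\to0$ gives
$\alpha\le\alpha(p,q)$.
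\end{proof}

For the equation $u_{xx}+(u_y^3)_y=0$, for example, the best exponents are
$2/3$ for $u_x$ and $1/3$ for $u_y$.

\section{Widely degenerate integrands}\label{sec:wide}

We now allow $f$ and $g$ to be constant on intervals, and we add a source.

\begin{thm}\label{thm:flux}
Let $f$ and $g$ be continuous and nondecreasing, and let $f$ be locally
H\"older continuous with exponent $\theta\in(0,1]$.
\begin{enumerate}
\item[(i)] The exponent $\theta/(1+\theta)$ is admissible for $f(u_x)$.
\item[(ii)] Let $u$ be a locally Lipschitz weak solution of
$$
(f(u_x))_x+(g(u_y))_y=h,\qquad h\in L^\nu_{\rm loc},\quad 2<\nu<\infty .
$$
Then $f(u_x)\in C^{0,\gamma}_{\rm loc}$, where
$\gamma=\dfrac{\theta}{1+\theta}\cdot\dfrac{\nu-2}{4\nu-2}$.
\end{enumerate}
\end{thm}

\begin{proof}
Put $m=1+1/\theta$. On a compact interval $I$ we have
$|\Delta f|^{m-1}\le C|\Delta a|$, whence
\begin{equation}\label{h1}
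|\Delta f|^m\le C\Delta a\,\Delta f .
\end{equation}
If $F^*$ is differentiable at an interior point $s$ of $f(I)$, then
$(F^*)'(s)\in I$ and $f((F^*)'(s))=s$. Therefore, for $s\pm\tau\in f(I)$ and
$\tau>0$,
\begin{equation}\label{h2}
F^*[s+\tau,s-\tau]=\int_0^\tau\bigl((F^*)'(s+t)-(F^*)'(s-t)\bigr)\,dt
\ge\tau^m/C .
\end{equation}
Together with Theorem~\ref{thm:gen}(ii), this proves (i).

For (ii) we work in a relatively compact subdomain. After rescaling and
modifying the integrands as in the proof of Theorem~\ref{thm:gen}, we may
assume that $|\nabla u|\le1$ and that $F,G$ are normalized. The new $f$ is
still locally $\theta$-H\"older.

Consider a disc of radius $r$ in this subdomain, and move its centre to the
origin. Apply Proposition~\ref{prop:exist} to $(u(rz)-u(0))/r$ and scale back.
We obtain a solution $v\in u+W^{1,2}_0(B_r)$ of \eqref{main} with
$|u-v|\le2r$ in $B_r$ and $|\nabla v|\le C$ in $B_{r/2}$. By \eqref{h2}, the
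continuous function $\varphi=f(v_x)$ satisfies
$$
|\varphi(z)-\varphi(0)|^m\le C|z|/r,\qquad z\in B_{r/2}.
$$
Testing the difference of the two equations with $u-v$ and using \eqref{h1},
we find
$$
\int_{B_{r/2}}|f(u_x)-\varphi|^m\le C\int_{B_r}|h|\,|u-v|\le Cr^{3-2/\nu}.
$$
Hence, for $\rho\le r/2$,
$$
\frac1{\rho^2}\int_{B_\rho}|f(u_x)-\varphi(0)|^m
\le C\Bigl(\frac{r^{3-2/\nu}}{\rho^2}+\frac\rho r\Bigr).
$$
Given a small $\rho$, take $r=\rho^{3\nu/(4\nu-2)}$. Since $\nu>2$, we do have
$\rho\le r/2$, and the right-hand side is a constant multiple of
$\rho^{m\gamma}$. The constants are locally uniform with respect to the
centre, so Campanato's characterization of H\"older continuity gives (ii).
\end{proof}

\begin{cor}\label{cor:wide}
Let $f,g$ be given by \eqref{wide}, where $p,q>1$, $\delta_1\ge0$ and
$\delta_2>0$. The largest admissible exponent for $f(u_x)$ is
$\min\{1/2,1/p'\}$.
\end{cor}

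\begin{proof}
This exponent is admissible by Theorem~\ref{thm:flux}(i) with
$\theta=\min\{1,p-1\}$. For the converse, let $a_0=\delta_1$ if $p\le2$ and
$a_0=\delta_1+1$ if $p>2$. Take $\xi'=(a_0,0)$ and $\xi=(a_0+t,\delta_2)$ with
$0<t<1$. Then $\Delta g=0$ and $\Delta f>0$, so the pair
$$
(c,d)=\frac{(\delta_2,-\Delta f)}{\sqrt{\delta_2^2+(\Delta f)^2}}
$$
is regular. By \eqref{matrix}, $\Psi(\xi)-\Psi(\xi')=(0,td)$. The points given
by Corollary~\ref{cor:model} therefore satisfy
$$
|z-z'|\le t\,\Delta f/\delta_2\le C(\Delta f)^{\max\{2,p'\}} .
$$
It remains to let $t\to0$.
\end{proof}

\section{Concluding remarks}

The representation \eqref{param} comes from the two solutions $F(a)-G(b)$ and
$ab$ of the linear hodograph equation. The hodograph method was used for the
sharp regularity of $p$-harmonic functions by Iwaniec and Manfredi \cite{IM}.
Studying a whole linear family of solutions of one elliptic system through
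the injectivity of its members is a known device in the theory of
$\sigma$-harmonic and quasiconformal maps; see \cite{AN} and \cite{BDIS}. The
proof in \cite{Sharp} for equal powers also rests on a two-point estimate.

Three limits of our results should be stated. Optimality always refers to
estimates that are uniform over solutions with a given Lipschitz bound, and an
individual solution may be smoother. We do not claim that the exponent in
Theorem~\ref{thm:flux}(ii) is sharp. Finally, Lemma~\ref{lem:system} is
specific to the plane, and we leave the optimal exponents in higher dimensions
open.

\end{document}
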